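\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\let\phi\varphi

\title[Incomplete K\"ahler metrics]{The $L^2$ Aeppli-Bott-Chern Hilbert complex\\ of an incomplete K\"ahler metric}
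\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L^2$ Hodge theory, incomplete K\"ahler metrics, $\partial\overline\partial$-Lemma, spectral measures, Hodge index theorem, pseudoconvexity}
\subjclass[2020]{32Q15, 53C55, 58A14}

\begin{document}

\begin{abstract}
We study the $L^2$ de Rham, Dolbeault, Bott-Chern and Aeppli cohomologies of K\"ahler metrics which need not be complete. We extend the theorem of Holt and Piovani on complete K\"ahler manifolds, including the $L^2$ $\del\delbar$-Lemma, to every K\"ahler metric on a manifold which carries some complete K\"ahler metric. The hypotheses are then read with strong extensions and the conclusions with weak ones. We also obtain a Hodge index inequality. On a smoothly bounded domain, these results hold for all K\"ahler metrics if and only if the domain is pseudoconvex. Without the auxiliary complete metric each of them can fail, even when the $L^2$ Stokes theorem holds.
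\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a Hermitian manifold $(M,g)$, a differential operator $P$ acting on compactly supported forms has two distinguished closed extensions in $L^2$. The \emph{strong} extension $P_s$ is its closure, and the \emph{weak} extension $P_w$ acts in the sense of distributions. We are concerned with five complexes of the form $\bullet\overset{P}{\to}\bullet\overset{Q}{\to}\bullet$, indexed by a symbol $\delta$:
\[
\begin{array}{c|ccccc}
\delta& d&\del&\delbar&BC&A\\ \hline
P& d&\del&\delbar&\del\delbar&\delbar\oplus\del\\
Q& d&\del&\delbar&\del+\delbar&\del\delbar
\end{array}
\]
The middle term consists of $k$-forms in the first column and of $(p,q)$-forms in the others. When the degree is omitted we take the sum over all degrees. Set $s\le w$, $s'=w$, $w'=s$, and let $P^*$ be the formal adjoint of $P$. For $a,b\in\{s,w\}$ the spaces of \emph{$L^2$ harmonic forms} and, if $a\le b$, the \emph{reduced $L^2$ cohomologies} are
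\[
L^2\HH_{\delta,ab}:=\ker Q_b\cap\ker P^*_{a'},\qquad
L^2\bar H_{\delta,ab}:=\frac{\ker Q_b}{\ov{\im P_a}}.
\]
Thus $L^2\HH_{\delta,ws}$ consists of the forms which are harmonic in the strong sense, and $L^2\HH_{\delta,sw}$ of those which are harmonic in the weak sense. We also set
\[
\HH:=\ker\del_w\cap\ker\delbar_w\cap\ker\del^*_w\cap\ker\delbar^*_w.
\]

The Bott-Chern and Aeppli spaces were introduced by Holt and Piovani. For a \emph{complete} K\"ahler metric they prove \cite[Theorem 1.2]{HP} that the five kinds of harmonic forms agree, that the reduced cohomologies are isomorphic, and that a reduced $L^2$ $\del\delbar$-Lemma holds. The closures can be removed in the presence of a spectral gap. Piovani \cite{P} later showed that $\del\delbar_s=\del\delbar_w$ on every complete K\"ahler manifold, and proved a $\del\delbar$-Lemma for smooth $L^2$ forms under the spectral gap assumption. In \cite[Section 10.1]{HP} it is asked what remains of this theory when the metric is incomplete.

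Our first result answers this question with no assumption on the metric. We denote by $\omega$ the fundamental form, by $L=\omega\wedge\cdot$ the Lefschetz operator, and we set $\Delta_{d,ww}:=d_wd^*_s+d^*_sd_w$.

\begin{theorem}[Sections \ref{sec measures} and \ref{sec incomplete}]\label{thm main}
Let $M$ be a complex manifold of dimension $n$ which carries a complete K\"ahler metric, and let $g$ be an arbitrary K\"ahler metric on $M$.
\begin{enumerate}[label=\upshape{(\arabic*)}]
\item For all $\delta,\delta'\in\{d,\del,\delbar,BC,A\}$ we have $L^2\HH_{\delta,ws}\subseteq\HH\subseteq L^2\HH_{\delta',sw}$.
\item There is an operator $0\le\Phi\le I$ on $L^2$ forms, with values in $\HH$, preserving the bidegree and commuting with $L$, such that for every $\delta$ the natural map $L^2\bar H_{\delta,ss}\to L^2\bar H_{\delta,ww}$ factors as
\[
L^2\bar H_{\delta,ss}\overset{\Phi}{\longrightarrow}\HH\longrightarrow L^2\bar H_{\delta,ww}.
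\]
\item If $\alpha\in\ker\del_s\cap\ker\delbar_s$ lies in $\ov{\im\del_s+\im\delbar_s}$, for instance in $\ov{\im d_s}$, then
\[
\alpha\in\ov{\im\del\delbar_w}\cap\ov{\im d_w}\cap\ov{\im\del_w}\cap\ov{\im\delbar_w}.
\]
\item Suppose that the spectrum of $\Delta_{d,ww}$ is contained in $\{0\}\cup[c,+\infty)$, with $c>0$. Then every $\alpha\in\ker\del_s\cap\ker\delbar_s\cap\ov{\im d_s}$ can be written as
\[
\alpha=\del\delbar_w\beta,\qquad\|\beta\|\le\frac2c\,\|\alpha\|.
\]
\item If $n\ge2$, then for every smooth real $(1,1)$-form $\tau$ with compact support there is a real function $u\in L^2$ such that
\[
(n-1)\|du\|^2\le\|d\tau\|^2,\qquad\int_M(\tau-u\omega)^2\wedge\omega^{n-2}\le0.
\]
\end{enumerate}
\end{theorem}

The hypothesis concerns only the complex structure. It is satisfied by Stein manifolds, by weakly pseudoconvex K\"ahler manifolds and by Zariski open subsets of compact K\"ahler manifolds \cite{Gr,De1}. If $g$ is itself complete, strong and weak extensions coincide \cite{AV,P}, and (1)--(4) reduce to \cite[Theorem 1.2]{HP}. In general the change from strong to weak extensions is unavoidable, already on the unit disc (Remark \ref{rmk disc}). The constant in (4) is optimal. Point (5) is a stable form of the Hodge index theorem, which is the case $d\tau=0$.

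Our second result is a converse.

\begin{theorem}[Section \ref{sec domains}]\label{thm converse}
Let $\Omega$ be a relatively compact domain with smooth boundary in a K\"ahler manifold of dimension $n\ge2$. The following conditions are equivalent:
\begin{enumerate}[label=\upshape{\alph*)}]
\item $\Omega$ is Levi pseudoconvex;
\item $\Omega$ carries a complete K\"ahler metric;
\item {\upshape(1)--(5)} hold for every K\"ahler metric on $\Omega$;
\item {\upshape(5)} holds on $\Omega$ for every K\"ahler metric defined near $\ov\Omega$.
\end{enumerate}
\end{theorem}

The relation between a) and b) is classical, see Grauert \cite{Gr}, Ohsawa \cite{O1}, and Diederich and Pflug \cite{DP}. What is new is the equivalence with c) and d).

One might hope to replace completeness by the \emph{$L^2$ Stokes theorem} $d_s=d_w$, which is discussed in \cite{GL}. Under the hypothesis of Theorem \ref{thm main} this works: the Hodge Laplacian then preserves the bidegree and commutes with $L$ (Corollary \ref{cor stokes}). The Stokes theorem alone is not enough.

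\begin{theorem}[Section \ref{sec branched}]\label{thm example}
For every $n\ge2$ there is a K\"ahler manifold of dimension $n$ on which $d_s=d_w$, the $L^2$ de Rham cohomology is finite dimensional, $\Delta_{d,ww}$ has a spectral gap, and each of {\upshape(1)--(5)} fails.
\end{theorem}

Earlier work on the $L^2$ Hodge theory of incomplete K\"ahler metrics deals mainly with cones and with metrics induced on singular varieties; see \cite{CGM,BL2,O2,PS,GL}. For developments of \cite{HP} on coverings of compact manifolds we refer to \cite{BP}.

We approximate $g$ by the complete metrics $g+\eps\hat g$. This device is due to Demailly \cite{De1}, who used it for $L^2$ estimates in bidegree $(n,q)$, where the norms are monotone in $\eps$. Ohsawa used similar families on singular spaces \cite{O2}. In arbitrary bidegree there is no monotonicity, and we pass to the limit in the spectral measures instead. The limit is a generalised spectral measure in the sense of Naimark \cite{Na}. It need not consist of projections, but it retains the K\"ahler identities. For Theorem \ref{thm converse} we construct a K\"ahler metric outside a ball in $\PP^2$ whose volume is too large for its cohomology class. We then transplant it near any non-pseudoconvex boundary point by the scaling method \cite{Pin}.

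Section \ref{sec prelim} contains preliminaries. In Section \ref{sec measures} we construct the spectral measure, and in Section \ref{sec incomplete} we deduce Theorem \ref{thm main}. Theorems \ref{thm converse} and \ref{thm example} are proved in Sections \ref{sec domains} and \ref{sec branched}. Section \ref{sec questions} collects some questions which we leave open.

\section{Strong and weak extensions on K\"ahler manifolds}\label{sec prelim}

We refer to \cite{BL1} and \cite[Sections 4 and 5]{HP} for Hilbert complexes, and to \cite[Chapter VI]{De2} for K\"ahler geometry.

Let $(M,g)$ be a K\"ahler manifold of dimension $n$. We write $A_0$ for the smooth complex forms with compact support and $L^2\Lambda$ for its completion. The projection on bidegree $(p,q)$ is $\pi^{p,q}$, and $\Lambda:=L^*$. Differential operators without a subscript act on $L^2$ forms in the sense of distributions. The Hilbert adjoint of $P_s$ is $P^*_w$, and hence
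\begin{equation}\label{eq perp}
\ov{\im P_w}=(\ker P^*_s)^\perp,\qquad\ov{\im P_s}=(\ker P^*_w)^\perp.
\end{equation}

The K\"ahler identities state that $[\Lambda,\del]=i\delbar^*$, that $\del,\del^*$ anticommute with $\delbar,\delbar^*$, and that
\[
\Delta:=\delbar\delbar^*+\delbar^*\delbar=\del\del^*+\del^*\del=\tfrac12(dd^*+d^*d).
\]
The operator $\Delta$ commutes with $\del,\delbar,L,\pi^{p,q}$ and their adjoints. Multiplying the first two expressions for $\Delta$ gives
\begin{equation}\label{eq square}
\Delta^2=\del\delbar\delbar^*\del^*+\del\del^*\delbar^*\delbar+\delbar\delbar^*\del^*\del+\delbar^*\del^*\del\delbar.
\end{equation}

We will use two standard lemmas.

\begin{lemma}\label{lemma gap}
Suppose that the spectrum of $\Delta_{d,ww}$ is contained in $\{0\}\cup[c,+\infty)$, with $c>0$, and let $a\in\{s,w\}$. Then every $\alpha\in\ov{\im d_a}$ equals $d_a\gamma$ for some $\gamma$ with $\|\gamma\|\le c^{-1/2}\|\alpha\|$.
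\end{lemma}
\begin{proof}
We have $c\|\gamma\|^2\le\|d_w\gamma\|^2+\|d^*_s\gamma\|^2$ for all $\gamma\in\D(d_w)\cap\D(d_s^*)$ orthogonal to $\ker\Delta_{d,ww}$. Hence each of $d_w$ and $d^*_s$ is bounded below by $c^{1/2}$ on the orthogonal complement of its kernel. The Hodge $*$ operator conjugates $d^*_s$ to $\pm d_s$.
\end{proof}

\begin{lemma}\label{lemma codim}
Let $\Sigma$ be a closed submanifold of real codimension two in a compact Riemannian manifold $Z$. There are smooth functions $0\le\eta_j\le1$, vanishing near $\Sigma$, with $\|1-\eta_j\|+\|d\eta_j\|\to0$. Consequently, for any open $U\subseteq Z$, the operators $d_s$ and $d_w$ of $U\setminus\Sigma$ coincide with those of $U$.
\end{lemma}
\begin{proof}
Take $\eta_j=\eta(-j^{-1}\log\operatorname{dist}(\cdot,\Sigma))$, where $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,+\infty)$. Then $\|d\eta_j\|^2=O(1/j)$. For a test form $\phi$ on $U$, the forms $\eta_j\phi$ converge to $\phi$ in the graph norms of $d$ and $d^*$. So $d_s$ and $d^*_s$ are unchanged by removing $\Sigma$, and the same follows for $d_w$ by taking adjoints.
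\end{proof}

\section{K\"ahler spectral measures}\label{sec measures}

Let $B\mapsto E(B)$ assign a bounded positive operator on $L^2\Lambda$ to every Borel subset of $[0,+\infty)$. Assume that $E([0,+\infty))=I$ and that
\[
\mu_{\alpha,\beta}(B):=\la E(B)\alpha,\beta\ra
\]
is a complex measure for all $\alpha,\beta\in L^2\Lambda$. We write $\mu_\alpha:=\mu_{\alpha,\alpha}$, and $\lambda$ for the coordinate on $[0,+\infty)$. For a bounded Borel function $f$ we define the bounded operator $E(f)$ by $\la E(f)\alpha,\beta\ra=\int f\,d\mu_{\alpha,\beta}$.

We call $E$ a \emph{K\"ahler spectral measure} if, for all $\phi,\psi\in A_0$,
\begin{align}
\mu_{R\phi,\psi}&=\mu_{\phi,R^*\psi}\qquad\text{for }R\in\{\del,\delbar,L,\pi^{p,q}\},\label{eq E1}\\
\mu_{\Delta\phi,\psi}&=\lambda\,\mu_{\phi,\psi}.\label{eq E2}
\end{align}
Since $E(B)$ is self-adjoint, \eqref{eq E1} then holds for every $R$ in the algebra $\mathcal A$ generated by $\del,\delbar,L,\pi^{p,q}$ and their formal adjoints. We do not require $E(B)$ to be a projection.

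\begin{theorem}\label{thm existence}
If $M$ carries a complete K\"ahler metric, then every K\"ahler metric $g$ on $M$ has a K\"ahler spectral measure.
\end{theorem}
\begin{proof}
Let $\hat g$ be complete and K\"ahler. The metrics $g_j:=g+\hat g/j$ are complete and K\"ahler, and converge to $g$ smoothly on compact sets. A subscript $j$ will refer to $g_j$.

By \cite[Section 3.B]{Che}, $\Delta_j$ is essentially self-adjoint on $A_0$; we keep the same symbol for its closure. This closure is the Laplacian of the Hilbert complex of $\del$ and also of that of $\delbar$, so its bounded functions commute with $\del$ and $\delbar$. They also commute with $L_j$ and $\pi^{p,q}$, because these operators are bounded, preserve the core $A_0$, and commute with $\Delta_j$ on it. Thus, for $f\in C_c([0,+\infty))$, $\phi,\psi\in A_0$ and $R$ as in \eqref{eq E1},
\begin{equation}\label{eq level j}
\begin{split}
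\la f(\Delta_j)R_j\phi,\psi\ra_j&=\la f(\Delta_j)\phi,R_j^*\psi\ra_j,\\
\la f(\Delta_j)\Delta_j\phi,\psi\ra_j&=\la(\lambda f)(\Delta_j)\phi,\psi\ra_j.
\end{split}
\end{equation}

Fix a non-principal ultrafilter on $\mathbb N$ and set
\[
b_f(\phi,\psi):=\lim_j\la f(\Delta_j)\phi,\psi\ra_j,
\]
where the limit is taken along the ultrafilter. As $\|\phi\|_j\to\|\phi\|$, we have $|b_f(\phi,\psi)|\le\sup|f|\,\|\phi\|\|\psi\|$. Moreover $b_f(\phi,\phi)\ge0$ when $f\ge0$. So $b_f$ extends to $L^2\Lambda$. The Riesz representation theorem gives measures $\mu_{\alpha,\beta}$ with $b_f(\alpha,\beta)=\int f\,d\mu_{\alpha,\beta}$, and these define operators $0\le E(B)\le I$.

If $0\le f\le1$ and $f=1$ on $[0,t]$, then
\[
\|\phi\|_j^2-\la f(\Delta_j)\phi,\phi\ra_j\le t^{-1}\la\Delta_j\phi,\phi\ra_j.
\]
Taking the limit in $j$ and then letting $t\to+\infty$ shows that $E([0,+\infty))=I$.

Finally, the forms $R_j\phi-R\phi$, $R_j^*\psi-R^*\psi$ and $\Delta_j\phi-\Delta\phi$ are supported in a fixed compact set and tend to zero uniformly. Their $g_j$-norms therefore tend to zero, and \eqref{eq level j} gives \eqref{eq E1} and \eqref{eq E2} in the limit.
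\end{proof}

For the rest of this section we fix a K\"ahler spectral measure $E$. On the algebraic tensor product of the space of bounded Borel functions with $A_0$, consider the Hermitian form
\[
\la f\otimes\phi,h\otimes\psi\ra:=\int f\ov h\,d\mu_{\phi,\psi}.
\]
For disjoint Borel sets $B_i$, the square norm of $\sum_i1_{B_i}\otimes\phi_i$ is $\sum_i\mu_{\phi_i}(B_i)\ge0$. By uniform approximation the form is positive semidefinite. Let $\K$ be the inner product space obtained by dividing out the null vectors, and write $f\phi$ for the class of $f\otimes\phi$. This is Naimark's dilation construction.

\begin{lemma}\label{lemma K}
The space $\K$ contains $A_0$ isometrically and has the following properties.
\begin{enumerate}[label=\upshape{\alph*)}]
\item The algebra $\mathcal A$ and the algebra of bounded Borel functions have commuting actions on $\K$. The adjoints of $R$ and $f$ are $R^*$ and $\ov f$.
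\item If $f$ and $\lambda f$ are bounded, then $f\Delta x=(\lambda f)x$ for all $x\in\K$.
\item The map $r:\K\to L^2\Lambda$, $r(f\phi):=E(f)\phi$, is a well-defined contraction. It satisfies $\la rx,\psi\ra=\la x,\psi\ra$ for $\psi\in A_0$, and $Rrx=rRx$ for $R\in\mathcal A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the two algebras act on the two tensor factors. The adjoints are as stated, by \eqref{eq E1}. An operator which has an adjoint preserves null vectors, by the Cauchy-Schwarz inequality. This proves a), and b) follows from \eqref{eq E2}. The identity $\la rx,\psi\ra=\la x,\psi\ra$ holds by definition and implies $\|rx\|\le\|x\|$. Lastly,
\[
\la rx,R^*\psi\ra=\la x,R^*\psi\ra=\la Rx,\psi\ra=\la rRx,\psi\ra.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma calculus}
Let $f$ be a bounded Borel function and $\alpha\in L^2\Lambda$.
\begin{enumerate}[label=\upshape{\alph*)}]
\item If $R\in\mathcal A$ and $\alpha\in\D(R_s)$, then $RE(f)\alpha=E(f)R_s\alpha$.
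\item Let $R$ be a product of $m$ factors among $\del,\delbar,d/\sqrt2$ and their formal adjoints. If $\lambda^{m/2}f$ is bounded, then $RE(f)\alpha\in L^2\Lambda$ and
\[
\|RE(f)\alpha\|\le\sup|\lambda^{m/2}f|\,\|\alpha\|.
\]
\item If $\lambda^mf$ is bounded, then $\Delta^mE(f)\alpha=E(\lambda^mf)\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differential operators are continuous on distributions, so in each case it suffices to treat $\alpha=\phi\in A_0$. Then a) is contained in Lemma \ref{lemma K}, and c) follows from a) and \eqref{eq E2}.

Each factor $S$ in b) satisfies $S^*S+SS^*=\Delta$. Hence $\mu_{S\phi}+\mu_{S^*\phi}=\lambda\mu_\phi$, and in particular
\begin{equation}\label{eq measure bound}
\mu_{S\phi}\le\lambda\mu_\phi.
\end{equation}
Since $r$ is a contraction, we obtain
\[
\|RE(f)\phi\|^2=\|E(f)R\phi\|^2\le\int|f|^2d\mu_{R\phi}\le\int\lambda^m|f|^2d\mu_\phi.\qedhere
\]
\end{proof}

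\section{Possibly incomplete K\"ahler manifolds}\label{sec incomplete}

Throughout this section $(M,g)$ is a K\"ahler manifold with a K\"ahler spectral measure $E$. We prove that (1)--(5) hold. Together with Theorem \ref{thm existence}, this gives Theorem \ref{thm main}.

\subsection{Harmonic forms and reduced cohomology}
For $\eps>0$ set
\[
\Phi:=E(\{0\}),\qquad G_\eps:=E(\lambda^{-2}1_{(\eps,+\infty)}).
\]
We have $0\le\Phi\le I$, and $\Phi$ commutes with $L$ and $\pi^{p,q}$ by \eqref{eq E1}. Lemma \ref{lemma calculus} b) with $m=1$ shows that $\im\Phi\subseteq\HH$. As $\Phi$ is self-adjoint, \eqref{eq perp} gives
\begin{equation}\label{eq Phi kills}
\Phi=0\quad\text{on}\quad\ov{\im\del_s+\im\delbar_s}.
\end{equation}
This space contains $\ov{\im P_s}$ for each of the five complexes, because it contains $PA_0$.

The operators $E([0,\eps])$ decrease to $\Phi$ as $\eps\to0$, so they converge strongly. By Lemma \ref{lemma calculus} c), for every $\alpha\in L^2\Lambda$,
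\begin{equation}\label{eq homotopy}
\alpha-\Phi\alpha=\lim_{\eps\to0}\Delta^2G_\eps\alpha\qquad\text{in }L^2\Lambda.
\end{equation}
By Lemma \ref{lemma calculus} b), applying at most four of the operators $\del,\delbar,\del^*,\delbar^*$ to $G_\eps\alpha$ always yields an $L^2$ form.

\begin{theorem}\label{thm factor}
For each of the five complexes and every $\alpha\in\ker Q_s$ we have $\alpha-\Phi\alpha\in\ov{\im P_w}$. Consequently {\upshape(1)} and {\upshape(2)} hold.
\end{theorem}
\begin{proof}
Set $\gamma:=G_\eps\alpha$. Lemma \ref{lemma calculus} a) gives $Q\gamma=0$. By \eqref{eq homotopy} it is enough to check that $\Delta^2\gamma\in\im P_w$.

If $\delta\in\{d,\del,\delbar\}$, then $P=Q$ and $\Delta^2\gamma$ is a constant multiple of $P(P^*PP^*\gamma)$. If $\delta=BC$, then $\del\gamma=\delbar\gamma=0$, and \eqref{eq square} gives
\begin{equation}\label{eq BC}
\Delta^2\gamma=\del\delbar(\delbar^*\del^*\gamma).
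\end{equation}
If $\delta=A$, the last term of \eqref{eq square} vanishes on $\gamma$, so
\[
\Delta^2\gamma=\del(\delbar\delbar^*\del^*\gamma+\del^*\delbar^*\delbar\gamma)+\delbar(\delbar^*\del^*\del\gamma).
\]
In every case the forms in brackets are in $L^2$. This proves the first claim, which together with \eqref{eq Phi kills} gives (2).

Now let $\alpha\in\ker Q_s\cap\ker P_s^*$. The first claim and \eqref{eq perp} imply $\la(I-\Phi)\alpha,\alpha\ra=0$. Since $I-\Phi\ge0$, we get $\alpha=\Phi\alpha\in\HH$. The other inclusion in (1) is immediate.
\end{proof}

\begin{corollary}[Reduced $L^2$ $\del\delbar$-Lemma]\label{cor ddbar}
Point {\upshape(3)} holds.
\end{corollary}
\begin{proof}
Let $\alpha$ be as in (3). Then $\Phi\alpha=0$ by \eqref{eq Phi kills}. Also $\del G_\eps\alpha=\delbar G_\eps\alpha=0$, so \eqref{eq BC} applies. Hence
\begin{equation}\label{eq beta}
\alpha=\lim_{\eps\to0}\del\delbar\beta_\eps,\qquad\beta_\eps:=\delbar^*\del^*G_\eps\alpha.
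\end{equation}
The forms $\beta_\eps$, $\del\beta_\eps$ and $\delbar\beta_\eps$ are in $L^2$, and $\del\delbar\beta_\eps=d(\delbar\beta_\eps)=-\delbar(\del\beta_\eps)$.
\end{proof}

When the $L^2$ Stokes theorem holds, $E$ is an ordinary spectral measure.

\begin{corollary}\label{cor stokes}
If $d_s=d_w$, then $E$ is the spectral measure of $\frac12\Delta_{d,ww}$. In particular $\Delta_{d,ww}$ preserves the bidegree and commutes with $L$ and $\Lambda$. Its kernel is $\HH$, so the reduced $L^2$ de Rham cohomology has Hodge and Lefschetz decompositions.
\end{corollary}
\begin{proof}
We also have $d^*_s=d^*_w$. By Lemma \ref{lemma calculus} a), each $E(f)$ commutes with $d_w$ and $d^*_s$, and hence with $S:=\frac12\Delta_{d,ww}$. By \eqref{eq E2}, $(I+S)E(f/(1+\lambda))\phi=E(f)\phi$ for $\phi\in A_0$. Induction gives $E((1+\lambda)^{-m})=(I+S)^{-m}$ for all $m$. The Stone-Weierstrass theorem identifies $E$ with the spectral measure of $S$. The remaining claims follow from \eqref{eq E1} and (1).
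\end{proof}

\begin{remark}\label{rmk disc}
On the Euclidean unit disc, {\upshape(3)} becomes false if only one type of extension is used. The form $dz$ lies in $\ker\del_w\cap\ker\delbar_w\cap\im d_w$, but not in $\ov{\im\del\delbar_w}$. A form $\alpha\in A_0^{1,1}$ with $\int\alpha=0$ and $\int z\alpha\ne0$ lies in $\ker\del_s\cap\ker\delbar_s\cap\im d_s$, but not in $\ov{\im\del\delbar_s}$.
\end{remark}

\subsection{Spectral gap of the Hodge Laplacian}
The next proof does not require a gap in the support of $E$. We bound $d\beta_\eps$ and then change the primitive.

\begin{theorem}
Point {\upshape(4)} holds.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma gap} we can write $\alpha=d_s\gamma$ with $\|\gamma\|\le c^{-1/2}\|\alpha\|$. By Lemma \ref{lemma calculus}, the forms $\beta_\eps$ of \eqref{eq beta} satisfy
\[
\|d\beta_\eps\|=\|d\delbar^*\del^*dG_\eps\gamma\|\le2\|\gamma\|.
\]
Applying Lemma \ref{lemma gap} to $d_w$, we find $\beta'_\eps$ with $d\beta'_\eps=d\beta_\eps$ and $\|\beta'_\eps\|\le2c^{-1}\|\alpha\|$. Since $\del\delbar=\del d$, we have $\del\delbar\beta'_\eps=\del\delbar\beta_\eps\to\alpha$. Any weak limit point $\beta$ of the forms $\beta'_\eps$ has the required properties.
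\end{proof}

The constant $2/c$ is attained on $\PP^1$, for $\alpha=\del\delbar u$ with $u$ a first non-constant eigenfunction.

\subsection{A Hodge index inequality}
Let $n\ge2$. For elements of bidegree $(1,1)$, in $L^2\Lambda$ or in $\K$, set
\[
q(x,y):=\la\Lambda x,\Lambda y\ra-\la x,y\ra,\qquad q(x):=q(x,x).
\]
Diagonalising a real $L^2$ form $\alpha$ of type $(1,1)$ at each point, we see that
\[
(n-2)!\,q(\alpha)=\int_M\alpha^2\wedge\omega^{n-2}.
\]
In both spaces, for $v$ of degree zero we have $\Lambda Lv=nv$, and so
\begin{equation}\label{eq q}
q(\tau-Lv)=q(\tau)-2(n-1)\re\la v,\Lambda\tau\ra+n(n-1)\|v\|^2.
\end{equation}
In particular, the inequality $q(\tau-Lv)\le0$ implies $\|v\|\le C_n\|\tau\|$ and is preserved by weak $L^2$ limits in $v$.

\begin{theorem}\label{thm index}
Point {\upshape(5)} holds.
\end{theorem}
\begin{proof}
We work in $\K$, where the K\"ahler identities hold by Lemma \ref{lemma K}. Set $T:=\del^*\Lambda\del$. For $v$ of degree zero and $x$ of bidegree $(1,1)$, the identity $[\Lambda,\del]=i\delbar^*$ gives $\Lambda i\del\delbar v=-\Delta v$ and
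\begin{equation}\label{eq T}
q(x,i\del\delbar v)=-\la\del^*(\del\Lambda x+i\delbar^*x),v\ra=-\la Tx,v\ra.
\end{equation}
It follows that $q(i\del\delbar v)=0$. Moreover $TLv=(n-1)\Delta v$.

Fix $\eps>0$, let $\chi:=1_{[0,\eps]}$ and $k:=\lambda^{-1}1_{(\eps,+\infty)}$, and define
\[
\tilde u:=\frac1n\,\chi\Lambda\tau+\frac1{n-1}\,kT\tau,\qquad x:=\tau-L\tilde u,\qquad y:=i\del\delbar(k\Lambda x).
\]
Since $\chi k=0$ and $k\Delta=1-\chi$ on $\K$, we have
\[
\chi\Lambda x=\chi\Lambda\tau-n\chi\tilde u=0,\qquad kTx=kT\tau-(n-1)(1-\chi)\tilde u=0.
\]
The first equality gives $\Lambda(x+y)=\chi\Lambda x=0$. The second, with \eqref{eq T}, gives $q(x,y)=0$. As $q(y)=0$, we conclude that
\[
q(x)=q(x+y)=-\|x+y\|^2\le0.
\]
Set $u_\eps:=r\tilde u$. Then $\|u_\eps\|\le\|\tilde u\|$ and $\la u_\eps,\Lambda\tau\ra=\la\tilde u,\Lambda\tau\ra$, so \eqref{eq q} yields $q(\tau-Lu_\eps)\le q(x)\le0$.

It remains to estimate $du_\eps=rd\tilde u$. Using \eqref{eq measure bound} with $S=\del^*$, we find
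\begin{align*}
\|du_\eps\|^2\le2\la\Delta\tilde u,\tilde u\ra
&=\frac2{n^2}\int_{[0,\eps]}\lambda\,d\mu_{\Lambda\tau}+\frac2{(n-1)^2}\int_{(\eps,+\infty)}\lambda^{-1}d\mu_{T\tau}\\
&\le\frac{2\eps}{n^2}\|\Lambda\tau\|^2+\frac2{(n-1)^2}\|\Lambda\del\tau\|^2.
\end{align*}
On $3$-forms $\Lambda$ has norm $\sqrt{n-1}$, and $2\|\del\tau\|^2=\|d\tau\|^2$ because $\tau$ is real. So the last term is at most $\|d\tau\|^2/(n-1)$. We take for $u$ the real part of a weak limit point of $u_\eps$ as $\eps\to0$.
\end{proof}

\section{Domains with smooth boundary}\label{sec domains}

We first observe that (5) can be tested on relatively compact open sets.

\begin{lemma}\label{lemma local}
If {\upshape(5)} holds on a K\"ahler manifold, it holds on every open subset. Conversely, if it holds on every relatively compact open subset, it holds on the manifold.
\end{lemma}
\begin{proof}
Outside $\supp\tau$ the integrand in (5) is $u^2\omega^n\ge0$, so for the first claim we may restrict $u$. For the second, fix $\tau$ and choose functions $u_j$ on the members of an exhaustion. Their norms are bounded by \eqref{eq q}. Any weak limit point of their extensions by zero satisfies both inequalities.
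\end{proof}

\subsection{A K\"ahler metric with too much volume}
We write $dd^c:=\frac i{2\pi}\del\delbar$. Let $(x_1,x_2)$ be affine coordinates on $\PP^2$ and let $\omega_{FS}:=dd^c\log(1+|x|^2)$, so that $\int\omega_{FS}^2=1$. Set
\[
\mathbb B:=\{|x|<1\},\qquad K:=\{|x_1|\le\tfrac12,\ |x_2|\le\tfrac12\}\subset\mathbb B.
\]
We denote by $\widetilde\max$ a regularised maximum \cite[Chapter I, Lemma 5.18]{De2}. Applied to two smooth functions, it gives a smooth function which equals the larger one where they differ by at least $1$. It is (strictly) plurisubharmonic where both functions are.

\begin{proposition}\label{prop volume}
There is a smooth closed real $(1,1)$-form $\sigma$ on $\PP^2$, cohomologous to $2\omega_{FS}$ and positive outside $K$, such that
\[
V:=\int_{\PP^2\setminus\ov{\mathbb B}}\sigma^2>16.
\]
\end{proposition}
\begin{proof}
Choose a smooth real function $\gamma$ on $\C$ with
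\[
\gamma(x_1)=\widetilde\max\Big(\log(1+|x_1|^2),\ 16\log\frac4{|x_1|^2}\Big)\qquad\text{for }|x_1|\ge\tfrac14.
\]
It is subharmonic for $|x_1|>\frac14$. It equals the second function near $|x_1|=1$, and the first function on a neighbourhood of $\{|x_1|\ge2\}$. By the Stokes Theorem,
\begin{equation}\label{eq mass}
\int_{1<|x_1|<2}dd^c\gamma=16+\frac45.
\end{equation}
The function $h:=\gamma-\log(1+|x_1|^2)$ has compact support. Let $\theta\in C_0^\infty(\C)$ be real and equal to $1$ on the closed unit disc, and set
\[
\sigma_\eps:=dd^c\log\Big(|x_2|^2+\eps^2(1+|x_1|^2)e^{\theta(x_2)h(x_1)}\Big).
\]
Outside $\supp h\times\supp\theta$ this is the pullback of $\omega_{FS}$ under $x_2\mapsto x_2/\eps$. So it is positive there, and it extends to a smooth form on $\PP^2$ cohomologous to $\omega_{FS}$.

On $\{|x_1|>\frac14,\ |x_2|<1\}$ put $y:=x_2/\eps$, $t:=|y|^2/(|y|^2+e^\gamma)$ and $\xi:=dy/y-\del\gamma$. For $y\ne0$ we compute
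\begin{equation}\label{eq neck}
\sigma_\eps=dd^c\log(|y|^2+e^\gamma)=(1-t)\,dd^c\gamma+t(1-t)\frac i{2\pi}\xi\wedge\ov\xi.
\end{equation}
Hence $\sigma_\eps\ge0$ on this set. The remaining points outside $K$ lie in the compact set $(\supp h\times\supp\theta)\cap\{|x_2|\ge\frac12\}$. There $\log|x_2|^2$ is pluriharmonic, so $\sigma_\eps=O(\eps^2)$. Therefore $\sigma:=\omega_{FS}+\sigma_\eps$ is positive outside $K$ for small $\eps$, and
\[
V\ge\int_{1<|x_1|<2,\ |y|<1/\eps}\big(dd^c\log(|y|^2+e^\gamma)\big)^2.
\]
By \eqref{eq neck}, integrating the last form over the whole $y$-plane gives
\[
\Big(2\int_0^1(1-t)\,dt\Big)dd^c\gamma=dd^c\gamma.
\]
As $\eps\to0$, the lower bound for $V$ thus converges to \eqref{eq mass}.
\end{proof}

Let $\ell$ be the line $\{x_2=-1\}$, which is tangent to $\mathbb B$. The functions
\[
z:=\frac{x_1}{x_2+1},\qquad w:=\frac{x_2-1}{x_2+1}
\]
identify $\PP^2\setminus\ell$ with $\C^2$. In these coordinates
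\[
\mathbb B=\{\re w+|z|^2<0\},\qquad N:=\PP^2\setminus(\ov{\mathbb B}\cup\ell)=\{\re w+|z|^2>0\}.
\]
Let $\zeta$ be the coordinate on $\C^{n-2}$ and $\omega_\zeta$ its Euclidean K\"ahler form.

\begin{proposition}\label{prop model}
Point {\upshape(5)} fails on $Y:=N\times\C^{n-2}$ with the K\"ahler form $\omega:=\sigma+\omega_\zeta$.
\end{proposition}
\begin{proof}
The form $\tau_0:=dd^c\,\widetilde\max(\log(1+|x|^2),4)$ extends to a closed form on $\PP^2$, cohomologous to $\omega_{FS}$ and vanishing on $\{|x|\le3\}$. Hence
\[
\int_N\tau_0^2=1,\qquad\int_N\tau_0\wedge\sigma=2.
\]
Let $\eps>0$. By Lemma \ref{lemma codim} there is a smooth function $0\le\eta\le1$ on $\PP^2$, vanishing near $\ell$, with $\|1-\eta\|+\|d\eta\|\le\eps$ for the Fubini-Study metric. Choose a real $\chi\in C_0^\infty(\C^{n-2})$ with $\|\chi\|=1$ and $\|d\chi\|\le\eps$; if $n=2$, take $\chi=1$. The form $\tau:=\chi\eta\tau_0$ has compact support in $Y$, and
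\[
\|\tau-\chi\tau_0\|+\|d\tau\|=O(\eps).
\]

Suppose that $u$ is as in (5). Then $\|du\|=O(\eps)$, and $\|u\|=O(1)$ by \eqref{eq q}. The domain $\PP^2\setminus\ov{\mathbb B}$ is connected with smooth boundary, and $\sigma$ is a smooth metric near its closure. So it satisfies the Poincar\'e inequality, and by Lemma \ref{lemma codim} so does $N$. If $m(\zeta)$ is the mean value of $u(\cdot,\zeta)$ on $N$, it follows that $\|u-m\|=O(\eps)$. Therefore
\begin{align*}
0\ge q(\tau-u\omega)&=q(\chi\tau_0-m\omega)+O(\eps)\\
&=\int_{\C^{n-2}}\Big(\chi^2-4(n-1)\chi m+\frac{n(n-1)}2Vm^2\Big)+O(\eps)\\
&\ge1-\frac{8(n-1)}{nV}+O(\eps)\ge\frac12+O(\eps).
\end{align*}
This is a contradiction for small $\eps$.
\end{proof}

\subsection{Transplanting the metric}

\begin{theorem}\label{thm transplant}
Let $\Omega$ be an open subset of a K\"ahler manifold $(X,\omega_X)$. Suppose that $\del\Omega$ is of class $C^2$ near a point $p$ at which the Levi form has a negative eigenvalue. Then there is a K\"ahler metric on a neighbourhood of $\ov\Omega$ for which {\upshape(5)} fails on $\Omega$.
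\end{theorem}
\begin{proof}
By Proposition \ref{prop model} and Lemma \ref{lemma local}, (5) fails on a relatively compact open subset $Y'$ of $Y\subset\C^n$. By the same lemma, it suffices to find a metric for which $\Omega$ contains a holomorphically isometric copy of $Y'$. We proceed in three steps.

Step 1): a potential. Write $\sigma+\omega_\zeta=dd^c\phi$, with $\phi$ smooth and real on $\C^n$. Denote by $Z=(z,w,\zeta)$ the coordinate, and choose $R$ with $Y'\subset\{|Z|<R\}$. For $A$ large, the function
\[
\phi_1:=\widetilde\max\big(\phi,\ A(|Z|^2-(R+1)^2)\big)
\]
equals $\phi$ on $\{|Z|\le R\}$ and equals the second function near $\{|Z|=R+2\}$. Redefine $\phi_1$ to be the second function for $|Z|\ge R+2$. Then $\phi_1$ is smooth on $\C^n$, and strictly plurisubharmonic outside the compact set
\[
K':=(K\times\C^{n-2})\cap\{|Z|\le R+2\}\subset\{\re w+|z|^2<0\}.
\]

Step 2): scaling. Let $\Omega=\{\rho<0\}$ near $p$, with $\rho$ a $C^2$ defining function. Choose holomorphic coordinates $(z,w,\zeta)$ centred at $p$ such that $d\rho(0)=-d\re w$ and the Levi form is negative on the $z$-axis. After rescaling $z$ and replacing $w$ by $w+az^2$ for a suitable $a\in\C$, we have
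\[
\rho(z,0,0)=-|z|^2+o(|z|^2).
\]
Set $S_t(z,w,\zeta):=(tz,t^2w,t^2\zeta)$. As $t\to0^+$,
\[
t^{-2}\rho\circ S_t\longrightarrow-\re w-|z|^2
\]
uniformly on compact subsets of $\C^n$. So for small $t$ we have
\begin{equation}\label{eq scaling}
S_t(Y')\subset\Omega,\qquad S_t(K')\cap\ov\Omega=\emptyset.
\end{equation}

Step 3): gluing. Write $\omega_X=dd^c\psi$ near $p$. Subtracting a pluriharmonic polynomial, we may assume that $\psi$ has a non-degenerate minimum $\psi(p)=0$. After shrinking the chart, choose $b>0$ such that $U:=\{\psi<3b\}$ is relatively compact in it. Fix $t$ such that \eqref{eq scaling} holds and $S_t(Y')\subset\{\psi<b\}$. For $A'$ large, the function
\[
\phi_2:=\widetilde\max\big(\phi_1\circ S_t^{-1},\ A'(\psi-2b)\big)
\]
equals $\phi_1\circ S_t^{-1}$ on $\{\psi\le b\}$ and equals $A'(\psi-2b)$ near $\del U$. The form which is $dd^c\phi_2$ on $U$ and $A'\omega_X$ elsewhere is thus smooth and closed. It is positive outside $S_t(K')$, hence on a neighbourhood of $\ov\Omega$. For this metric $S_t$ embeds $Y'$ isometrically in $\Omega$.
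\end{proof}

\begin{proof}[Proof of Theorem \ref{thm converse}]
Assume a). Let $\omega_X$ be the ambient K\"ahler form and $\rho$ a smooth defining function. On $\ov\Omega$ the complex Hessian of $\rho$ in the direction $\xi$ is bounded below by $-C(|\rho||\xi|^2+|\del\rho(\xi)||\xi|)$. Hence, for $C'$ large,
\[
C'\omega_X-i\del\delbar\log(-\rho)\ge\omega_X+\frac{i\del\rho\wedge\delbar\rho}{2\rho^2}.
\]
The left side is a complete K\"ahler form on $\Omega$, which proves b). Theorem \ref{thm main} shows that b) implies c), and c) trivially implies d). Finally d) implies a) by Theorem \ref{thm transplant}.
\end{proof}

\section{A branched covering of the projective plane}\label{sec branched}

For $j=1,2$ consider the totally real torus and the solid torus
\[
T_j:=\{|x_1|=|x_2|=j\},\qquad W_j:=\{|x_1|\le j,\ |x_2|=j\},
\]
so that $\del W_j=T_j$. Cut two copies of $\PP^2$ along $W_1\cup W_2$ and glue these two \emph{sheets} crosswise. We obtain a closed oriented $4$-manifold $\widehat M$ and a double covering $\pi:\widehat M\to\PP^2$ branched along $T:=T_1\cup T_2$. Let
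\[
M:=\pi^{-1}(\PP^2\setminus T),\qquad\omega:=\pi^*\omega_{FS}.
\]
This is a connected K\"ahler surface. A projective line disjoint from $T$ has two lifts to $M$, which we call \emph{lines of $M$}.

\begin{lemma}\label{lemma lines}
Every holomorphic $1$-form on $M$ is zero. Every loop in $M$ is homotopic to a loop made of finitely many arcs, each contained in a line of $M$.
\end{lemma}
\begin{proof}
Every point of $\PP^2\setminus T$ lies on a line disjoint from $T$. If $|x_1|\ne|x_2|$, take the line through the origin. If $|x_1|=|x_2|$, take the line on which $x_1$ is constant. For a point at infinity, take the line at infinity. Nearby lines are also disjoint from $T$. So the lines of $M$ through any point fill an open set of directions. A holomorphic $1$-form restricts to zero on each of them, which proves the first claim.

Let $\ell_1\ne\ell_2$ be lines of $M$ through $y$. If $y'$ is close to $y$, a small perturbation of $\ell_2$ passes through $y'$ and meets $\ell_1$ close to $y$. So $y$ and $y'$ are joined by two short arcs contained in lines. On the universal covering of $M$, being joined by a chain of lifts of such arcs is therefore an equivalence relation with open classes. It has a single class, which proves the second claim.
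\end{proof}

\begin{proof}[Proof of Theorem \ref{thm example}]
Let first $n=2$. Near a point of the branch locus, $\pi$ has the form $(t,\varrho e^{i\vartheta})\mapsto(t,\varrho e^{2i\vartheta})$, with $t\in T$. So the metric of $M$ is quasi-isometric to the restriction of a smooth metric on $\widehat M$. The operators $d_s$ and $d_w$ depend only on the quasi-isometry class. By Lemma \ref{lemma codim} both coincide with the closure of $d$ on $\widehat M$. Hence $d_s=d_w$, the $L^2$ de Rham cohomology is $H^\bullet(\widehat M,\C)$, and $\im d_w$ is closed. The last property is equivalent to a spectral gap for $\Delta_{d,ww}$.

Let $f$ be a smooth real function on $\PP^2$ which equals $1$ for $|x|^2\le\frac52$ and $0$ for $|x|^2\ge\frac72$. The support of $df$ separates $W_1$ from $W_2$. Define the closed form $\nu\in A_0^1$ to be $df$ on the first sheet and $0$ on the second. It has period $\pm1$ on a loop which crosses each of $W_1$ and $W_2$ once. Thus
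\[
L^2\HH^1_{d,ws}\simeq L^2\bar H^1_{d,ss}=L^2\bar H^1_{d,ww}\ne0.
\]
A $1$-form in $\HH$ is the sum of a holomorphic and an antiholomorphic form, so it vanishes by Lemma \ref{lemma lines}. Hence (1) and (2) fail.

The form $\alpha:=\del\nu=d\nu^{0,1}$ is of type $(1,1)$ and belongs to $dA_0$. It therefore satisfies the hypotheses of (3) and (4). Suppose that $\del\delbar\beta_j\to\alpha$ in $L^2$ for some $L^2$ functions $\beta_j$. By Lemma \ref{lemma lines}, $\nu$ has a non-zero period on a loop $\kappa$ contained in finitely many lines of $M$. Elements of $U(3)$ close to the identity lift to holomorphic isometries from a fixed neighbourhood of these lines into $M$. Average the pullbacks of $\beta_j$ and $\nu$ against a smooth probability density on $U(3)$ supported near the identity. Since $U(3)$ acts transitively, we obtain smooth functions $\beta'_j$ and a closed form $\nu'$ with
\[
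\del\delbar\beta_j'\to\del\nu'\quad\text{in }C^\infty\text{ near the lines},\qquad\int_\kappa\nu'=\int_\kappa\nu.
\]
On each line we can write $\nu'=dh$, and then $\del\delbar(\beta'_j-h)\to0$ smoothly on that line. By ellipticity on $\PP^1$, the restriction of $d\beta'_j$ converges uniformly to that of $\nu'$. Hence $\int_\kappa\nu'=\lim_j\int_\kappa d\beta'_j=0$, a contradiction. So $\alpha\notin\ov{\im\del\delbar_w}$, and (3) and (4) fail.

Finally, the form $\tau_0$ from the proof of Proposition \ref{prop model} vanishes near $W_1\cup W_2$. Let $\tau$ be $\tau_0$ on the first sheet and $-\tau_0$ on the second. As $d\tau=0$, the function $u$ in (5) must be constant. But then $\int_M(\tau-u\omega)^2=2+2u^2>0$, so (5) fails.

For $n>2$ we take $M\times\PP^{n-2}$ and pull back $\nu$, $\alpha$ and $\tau$. The same arguments apply, averaging over $U(3)\times U(n-1)$ and using $\int\tau\wedge\omega^{n-1}=0<\int\tau^2\wedge\omega^{n-2}$.
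\end{proof}

\section{Further remarks and open questions}\label{sec questions}

\subsection{Open subsets}
Compressing $E(B)$ to the $L^2$ forms on an open subset preserves \eqref{eq E1} and \eqref{eq E2}. Hence (1)--(5) also hold on every open subset of a manifold as in Theorem \ref{thm main}, for the restricted metric. In particular, the K\"ahler manifolds of Theorems \ref{thm example} and \ref{thm transplant} have no open holomorphic isometric embedding into a K\"ahler manifold which carries some complete K\"ahler metric.

Point (3) is invariant under quasi-isometries. So it holds on every domain $\Omega$ of a compact K\"ahler manifold, for every K\"ahler metric defined near $\ov\Omega$. Thus (5) cannot be replaced by (3) in condition d) of Theorem \ref{thm converse}.

\subsection{Irregular boundaries}
Our converse needs a boundary point of class $C^2$. Diederich and Pflug \cite{DP} proved that a domain in $\C^n$ which is the interior of its closure and carries a complete K\"ahler metric is pseudoconvex. We do not know the answer to the following question.

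\emph{Let $\Omega\subset\C^n$ be the interior of its closure. If every K\"ahler metric on $\Omega$ has a K\"ahler spectral measure, is $\Omega$ pseudoconvex?}

\subsection{Ideal boundary conditions}
By Corollary \ref{cor stokes}, a K\"ahler spectral measure consists of projections when $d_s=d_w$. It would be interesting to determine in which other cases one can be chosen with this property. Such a measure would select a single ideal boundary condition, in the sense of \cite{BL1}, compatible with all the K\"ahler identities.

\end{document}
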